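\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz-cd}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zl}{\mathbb{Z}_{(p)}}
\newcommand{\PP}{\mathcal{P}^1}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\xra}{\xrightarrow}

\begin{document}

\title[Splitting of Modular Cohomotopy Groups]{On the Splitting of Modular Cohomotopy Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime, let $G$ be $\mathbb{Z}_{(p)}$ or $\mathbb{Z}/p^r$, and let $X$ be a CW-complex of dimension at most $n+2p-3$, where $n\geq 2p-1$. Li, Pan and Wu described the cohomotopy group $\pi^n(X;G)$ as an extension of $H^n(X;G)$ and gave conditions under which the extension splits. We give a short proof of their theorem by comparing the coefficient groups $\mathbb{Z}_{(p)}\to G\to\mathbb{Z}/p$. The proof yields a necessary and sufficient condition for splitting for every such $G$.
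\end{abstract}

\maketitle

\section{Introduction}

By the work of Borsuk \cite{Borsuk} and Spanier \cite{Spanier}, the set $\pi^n(X)=[X,S^n]$ is an abelian group when $\dim(X)\leq 2n-2$. Peterson \cite{Peterson} replaced the sphere by the Moore space $M_n(G)$, whose only nonzero reduced homology group is $G$ in degree $n$, and obtained in the same range the \emph{cohomotopy groups with coefficients}
\[\pi^n(X;G)=[X,M_n(G)].\]
Li, Pan and Wu \cite{LPW} studied these groups for $G=\Zl$ and $G=\Z/p^r$, calling the latter \emph{modular}. The purpose of this paper is to simplify the proof of their main theorem \cite[Theorem 1.1]{LPW}.

We keep their conventions. A complex is a connected based CW-complex, not necessarily finite; maps are based and cohomology is reduced. For a prime $p$, the symbol $\PP$ stands for the first Steenrod power, and for $\Sq^2$ when $p=2$. Its composite with reduction mod $p$ is
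\[\PP_G\colon H^{\ast}(X;G)\to H^{\ast}(X;\Z/p)\xra{\PP}H^{\ast+2p-2}(X;\Z/p).\]
The homomorphism $h^n\colon\pi^n(X;G)\to H^n(X;G)$ pulls back the fundamental class of $M_n(G)$.

For $\dim(X)\leq n+1$ and $n\geq 3$, Steenrod \cite{Steenrod} expressed $\pi^n(X)$ in terms of $H^n(X;\Z)$ and the cokernel of $\Sq^2$ on $H^{n-1}(X;\Z)$. Taylor \cite[Section 6.1]{Taylor} determined the resulting group extension by the method of Larmore and Thomas \cite{LT}, which analyses the power maps of a principal fibration. For manifolds there are geometric proofs by Kirby, Melvin and Teichner \cite{KMT} and by Jung and Rot \cite{JR}. The paper \cite{LPW} carries Taylor's argument over to other primes and coefficients, and the Larmore--Thomas method is also the one used in the recent work \cite{LPW26} on integral cohomotopy.

We prove the theorem of Li, Pan and Wu in the following sharper form.

\begin{theorem}\label{main}
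Let $p$ be a prime, let $G=\Zl$ or $\Z/p^r$ with $r\geq 1$, and let $n\geq 2p-1$. Every complex $X$ with $\dim(X)\leq n+2p-3$ has a short exact sequence of abelian groups
\begin{equation}\label{EXT}
0\to \frac{H^{n+2p-3}(X;\Z/p)}{\PP_G\big(H^{n-1}(X;G)\big)}\to\pi^n(X;G)\xra{h^n}H^n(X;G)\to 0.
\end{equation}
\begin{enumerate}[1.]
\item For $G\neq\Z/2$, the sequence splits if and only if
\begin{equation}\label{crit}
\PP_G\big(H^{n-1}(X;G)\big)=\PP\big(H^{n-1}(X;\Z/p)\big).
\end{equation}
\item For $G=\Z/2$, the sequence splits if and only if
\begin{equation}\label{crit2}
\Sq^1\big(H^{n}(X;\Z/2)\big)\subseteq\Sq^2\big(H^{n-1}(X;\Z/2)\big).
\end{equation}
\end{enumerate}
\end{theorem}

Theorem 1.1 of \cite{LPW} consists of the sequence (\ref{EXT}), the criterion (\ref{crit}) for $G=\Zl$, and sufficient conditions for splitting when $G=\Z/p^r$. These sufficient conditions are all covered by the next statement.

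\begin{corollary}\label{cor}
For $G=\Z/p^r$, the sequence (\ref{EXT}) splits in each of the following cases:
\begin{enumerate}[(a)]
\item $r\geq 2$, and the map $[p]\colon H^n(X;\Z/p^{r-1})\to H^n(X;\Z/p^r)$ induced by $\Z/p^{r-1}\xra{\cdot p}\Z/p^r$ is injective;
\item $r=1$ and $p$ is odd;
\item $r=1$, $p=2$, and $\Sq^1$ vanishes on $H^n(X;\Z/2)$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rmk}
In case (a) with $p=2$, the theorem in \cite{LPW} has the additional hypothesis
\begin{equation}\label{extra}
\Sq^1\big(H^n(X;\Z/2)\big)\subseteq\Sq^2_{\Z/2^r}\big(H^{n-1}(X;\Z/2^r)\big),
\end{equation}
which is therefore superfluous. It is asserted in \cite[Remark 1.2(1)]{LPW} that, given (a), the inclusion (\ref{extra}) is necessary for splitting. Example \ref{ex} shows that it is not.
\end{remark}

The proof in \cite{LPW} obtains (\ref{EXT}) by computing the cohomology of the homotopy fibre of $\PP_G$. It then treats splitting in five cases. The case $G=\Zl$ is referred to Taylor's argument, and each of the other four has its own diagram of fibrations in which a power map is lifted. Our proof needs neither that computation nor any such lift. The sequence splits exactly when no nonzero element of $\ker(h^n)$ is divisible by $p$ in $\pi^n(X;G)$. For all $G\neq\Z/2$ at once, we observe that
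\begin{center}
\emph{an element of $\ker(h^n)$ is divisible by $p$ in $\pi^n(X;G)$\\ if and only if its image in $\pi^n(X;\Z/p)$ is zero.}
\end{center}
The elements with zero image can be read off from (\ref{EXT}) with coefficients $\Z/p$. Thus the exact sequence, used for three coefficient groups, settles its own splitting problem.

The ingredients are classical. The use of a two-stage Postnikov system is as in \cite{Taylor,LPW}. Testing divisibility by reducing the coefficients to $\Z/p$ is the device by which Peterson \cite[Lemma 7.3]{Peterson} split his universal coefficient sequence; it is used for the same purpose in \cite[Section 4.3]{LPW}. The facts on maps of Moore spectra in Lemma \ref{lem:order} go back to Barratt \cite{Barratt}; see also Araki and Toda \cite{AT}. The contribution here is the comparison argument of Proposition \ref{prop:split}, which replaces the Larmore--Thomas analysis.

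Section \ref{sec:prelim} states the textbook results that we quote and proves three short lemmas. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

From now on $d=2p-3$, and $G$ is $\Zl$ or $\Z/p^r$. We work in the stable homotopy category and identify a complex with its suspension spectrum. Let $HG$ be the Eilenberg--MacLane spectrum of $G$, and put $H=H\Z/p$. Let $S$ be the $p$-local sphere spectrum, so that $[\Sigma^kS,Y]=\pi_k(Y)$ for every $p$-local spectrum $Y$.

\subsection{Classical results}
Besides the formal properties of cofibre sequences, Postnikov sections and Steenrod operations, we use three facts.
\begin{enumerate}[(A)]
\item (Freudenthal's theorem.) If $Y$ is an $(n-1)$-connected complex, $n\geq2$, and $\dim(X)\leq 2n-2$, then homotopy classes of maps $X\to Y$ correspond bijectively to stable classes. For $Y=M_n(G)$ this bijection gives the group structure of $\pi^n(X;G)$.
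\item (Serre \cite{Serre1}.) We have $\pi_0(S)=\Zl$, $\pi_k(S)=0$ for $0<k<d$, and $\pi_d(S)\cong\Z/p$. We fix a generator $\alpha$ of $\pi_d(S)$.
\item (Serre \cite{Serre2}, Cartan \cite{Cartan}.) The group $[H,\Sigma^{d+1}H]$ of stable mod $p$ cohomology operations of degree $2p-2$ is generated by $\PP$.
\end{enumerate}

\subsection{Three lemmas}
Let $MG$ be the Moore spectrum of $G$, so that $M_n(G)$ is stably $\Sigma^nMG$, and put $M=M\Z/p$. We realize the reductions $\Zl\to G\to\Z/p$ by maps
\[S\xra{i_G}MG\xra{\rho_G}M.\]
For $G=\Z/p^r$ they are given by a map of cofibre sequences
\begin{equation}\label{cof}
\begin{tikzcd}
S\ar[r,"p^r"]\ar[d,"p^{r-1}"]&S\ar[r,"i_G"]\ar[d,equal]&MG\ar[r,"q_G"]\ar[d,"\rho_G"]&\Sigma S\ar[d,"p^{r-1}"]\\
S\ar[r,"p"]&S\ar[r,"i"]&M\ar[r,"q"]&\Sigma S.
\end{tikzcd}
\end{equation}
For $G=\Zl$ we have $MG=S$, and we take $i_G=1$ and $\rho_G=i$.

The following lemmas are well known; we include their standard proofs.

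\begin{lemma}\label{lem:htpy}
The only nonzero homotopy groups of $MG$ in degrees $\leq d$ are $\pi_0(MG)=G$ and $\pi_d(MG)=\Z/p$, the latter generated by $i_G\alpha$. With these generators, $i_G$ and $\rho_G$ induce the identity of $\Z/p$ on $\pi_d$.
\end{lemma}
\begin{proof}
By (B), multiplication by $p^r$ is injective on $\pi_{k-1}(S)$ for $k\leq d$. Hence $i_G$ induces $\pi_k(S)\otimes G\cong\pi_k(MG)$ for $k\leq d$. The last assertion follows from $\rho_Gi_G=i$.
\end{proof}

\begin{lemma}\label{lem:order}
If $G\neq\Z/2$, then $p\rho_G=0$. If $p=2$, then $2\cdot 1_M=i\alpha q$.
\end{lemma}
\begin{proof}
We have $p\cdot i=0$. This settles the case $G=\Zl$, and shows that $p\cdot1_M=\gamma q$ for some $\gamma\in\pi_1(M)$. For $G=\Z/p^r$, diagram (\ref{cof}) gives
\[p\rho_G=\gamma q\rho_G=p^{r-1}\gamma q_G.\]
By Lemma \ref{lem:htpy}, $\pi_1(M)$ is zero for odd $p$ and is $\{0,i\alpha\}$ for $p=2$. So $p^{r-1}\gamma=0$ whenever $p^r\neq2$.

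Suppose that $p=2$ and $\gamma=0$. Then the cofibre $M\wedge M$ of $2\cdot1_M$ is $M\vee\Sigma M$, on whose cohomology $\Sq^2$ vanishes. But for the generator $\iota\in H^0(M;\Z/2)$, the Cartan formula gives $\Sq^2(\iota\wedge\iota)=\Sq^1\iota\wedge\Sq^1\iota\neq0$. Hence $\gamma=i\alpha$.
\end{proof}

\begin{lemma}\label{lem:alg}
Let $T$ be a subgroup of an abelian group $E$, with $pT=0$. Then $T$ is a direct summand of $E$ if and only if $T\cap pE=0$.
\end{lemma}
\begin{proof}
If $E=T\oplus C$, then $pE\subseteq C$. Conversely, if $T\cap pE=0$, then $T\to E/pE$ is an injection of $\Z/p$-vector spaces. A left inverse of it gives a retraction $E\to E/pE\to T$.
\end{proof}

\section{Change of coefficients and modular cohomotopy}\label{sec:proof}

Throughout this section $n\geq 2p-1$ and $X$ is a complex with $\dim(X)\leq n+d$. Since $n+d\leq 2n-2$, fact (A) identifies $\pi^n(X;G)$ with the stable group $[X,\Sigma^nMG]$.

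\subsection{The group extension}

\begin{proposition}\label{prop:ext}
There are exact sequences
\[H^{n-1}(X;G)\xra{\PP_G}H^{n+d}(X;\Z/p)\xra{j_G}\pi^n(X;G)\xra{h^n}H^n(X;G)\to0\]
in which the maps $j_G$ satisfy
\begin{equation}\label{nat}
(i_G)_\sharp\, j_{\Zl}=j_G,\qquad(\rho_G)_\sharp\, j_G=j_{\Z/p}.
\end{equation}
\end{proposition}
\begin{proof}
Let $t\colon MG\to FG$ be the Postnikov section that kills the homotopy groups above degree $d$. Its fibre is $d$-connected and $\dim(X)\leq n+d$, so $t$ induces an isomorphism $\pi^n(X;G)\cong[X,\Sigma^nFG]$. By Lemma \ref{lem:htpy}, the Postnikov tower of $FG$ is a single cofibre sequence
\begin{equation}\label{post}
\Sigma^dH\xra{j}FG\to HG\xra{k_G}\Sigma^{d+1}H.
\end{equation}
Postnikov towers are natural, so $i_G$ and $\rho_G$ induce maps between these sequences. By Lemma \ref{lem:htpy} these maps are the identity on the two outer terms. In particular, $k_G$ is reduction mod $p$ followed by $k_{\Z/p}$. By (C), it follows that $k_G=c\,\PP_G$ for a constant $c\in\Z/p$ independent of $G$.

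Suppose that $c=0$, and take $G=\Zl$. Then $j$ has a left inverse, whose composite with $t$ is a map $S\to\Sigma^dH$ that is nonzero on $\pi_d$. This is impossible, because $[S,\Sigma^dH]=\pi_0(\Sigma^dH)=0$. Thus $c\neq 0$, and $k_G$ and $\PP_G$ have the same image on $H^{n-1}(X;G)$.

Now apply $[X,\Sigma^n-]$ to (\ref{post}) and let $j_G$ be the map induced by $j$. Since $H^{n+d+1}(X;\Z/p)=0$, we obtain the stated sequence. The naturality of (\ref{post}) gives (\ref{nat}).
\end{proof}

\subsection{Criteria for splitting}
Proposition \ref{prop:ext} gives the sequence (\ref{EXT}). By Lemma \ref{lem:alg}, that sequence splits if and only if
\begin{equation}\label{pure}
\mathrm{im}(j_G)\cap p\,\pi^n(X;G)=0.
\end{equation}

\begin{proposition}\label{prop:split}
Let $G\neq\Z/2$ and $u\in H^{n+d}(X;\Z/p)$. Then
\[j_G(u)\in p\,\pi^n(X;G)\iff j_{\Z/p}(u)=0.\]
Consequently, (\ref{EXT}) splits if and only if (\ref{crit}) holds.
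\end{proposition}
\begin{proof}
If $j_G(u)=px$, then $j_{\Z/p}(u)=(p\rho_G)_\sharp(x)=0$ by (\ref{nat}) and Lemma \ref{lem:order}.

Conversely, suppose that $j_{\Z/p}(u)=i_\sharp\, j_{\Zl}(u)$ is zero. The cofibre sequence $S\xra{p}S\xra{i}M$ shows that $j_{\Zl}(u)=py$ for some $y\in\pi^n(X;\Zl)$. Then $j_G(u)=p\,(i_G)_\sharp(y)$ by (\ref{nat}).

Therefore (\ref{pure}) holds if and only if $\ker(j_G)=\ker(j_{\Z/p})$. By Proposition \ref{prop:ext}, these kernels are the two sides of (\ref{crit}).
\end{proof}

\begin{proposition}\label{prop:two}
Let $G=\Z/2$. Then
\[2x=j_{\Z/2}\big(\Sq^1h^n(x)\big)\quad\text{for all }x\in\pi^n(X;\Z/2).\]
Consequently, (\ref{EXT}) splits if and only if (\ref{crit2}) holds.
\end{proposition}
\begin{proof}
Here $d=1$. Let $e\colon\Sigma S\to\Sigma H$ generate $\pi_1(\Sigma H)$, so that $ti\alpha=je$. The class $eq$ is the nonzero element $\Sq^1\iota$ of $H^1(M;\Z/2)$. By Lemma \ref{lem:order},
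\[2t=ti\alpha q=jeq=j\circ\Sq^1\iota.\]
Composing with $x$ gives the formula. As $h^n$ is onto, it follows that
\[2\,\pi^n(X;\Z/2)=j_{\Z/2}\big(\Sq^1H^n(X;\Z/2)\big).\]
So (\ref{pure}) holds if and only if $\Sq^1H^n(X;\Z/2)\subseteq\ker(j_{\Z/2})$, which is (\ref{crit2}).
\end{proof}

\begin{example}\label{ex}
Let $X=M_n(\Z/2^s)$ and $G=\Z/2^r$, where $n\geq3$ and $r,s\geq 1$. The cohomology of $X$ in degree $n-1$ vanishes for all coefficients, and $\Sq^1$ is nonzero on $H^n(X;\Z/2)$ exactly when $s=1$. Propositions \ref{prop:split} and \ref{prop:two} therefore recover the classical computation (cf.~\cite{Barratt})
\[[M_n(\Z/2^s),M_n(\Z/2^r)]\cong
\begin{cases}
\Z/4&\text{if }r=s=1,\\
\Z/2^{\min(r,s)}\oplus\Z/2&\text{otherwise.}
\end{cases}\]
For $s=1$ and $r\geq2$, the map $[2]$ is injective and (\ref{EXT}) splits, although (\ref{extra}) fails. This justifies the last sentence of Remark \ref{rmk}.
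\end{example}

\begin{proof}[Proof of Theorem \ref{main}]
The exact sequence is given by Proposition \ref{prop:ext}, and the two criteria by Propositions \ref{prop:split} and \ref{prop:two}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In case (a), the exact sequence
\[H^{n-1}(X;\Z/p^r)\to H^{n-1}(X;\Z/p)\to H^n(X;\Z/p^{r-1})\xra{[p]}H^n(X;\Z/p^r)\]
shows that reduction mod $p$ is onto in degree $n-1$, so (\ref{crit}) holds. In case (b), the two sides of (\ref{crit}) are the same by definition. In case (c), the left side of (\ref{crit2}) is zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} S. Araki and H. Toda, \emph{Multiplicative structures in mod $q$ cohomology theories. I}, Osaka J. Math. \textbf{2} (1965), 71--115.

\bibitem{Barratt} M. G. Barratt, \emph{Track groups (II)}, Proc. London Math. Soc. (3) \textbf{5} (1955), 285--329.

\bibitem{Borsuk} K. Borsuk, \emph{Sur les groupes des classes de transformations continues}, C. R. Acad. Sci. Paris \textbf{202} (1936), 1400--1403.

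\bibitem{Cartan} H. Cartan, \emph{Sur les groupes d'Eilenberg--Mac Lane. II}, Proc. Nat. Acad. Sci. U.S.A. \textbf{40} (1954), 704--707.

\bibitem{JR} M. Jung and T. O. Rot, \emph{A geometric computation of cohomotopy groups in co-degree one}, arXiv:2307.03805.

\bibitem{KMT} R. Kirby, P. Melvin and P. Teichner, \emph{Cohomotopy sets of $4$-manifolds}, Geom. Topol. Monogr. \textbf{18} (2012), 161--190.

\bibitem{LT} L. L. Larmore and E. Thomas, \emph{Group extensions and principal fibrations}, Math. Scand. \textbf{30} (1972), 227--248.

\bibitem{LPW} P. Li, J. Pan and J. Wu, \emph{On modular cohomotopy groups}, arXiv:2203.09105. All references are to the arXiv version.

\bibitem{LPW26} P. Li, J. Pan and J. Wu, \emph{Stable cohomotopy in codimensions two and three: from algebraic characterizations to bordism-theoretic interpretations}, arXiv:2605.13239.

\bibitem{Peterson} F. P. Peterson, \emph{Generalized cohomotopy groups}, Amer. J. Math. \textbf{78} (1956), 259--281.

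\bibitem{Serre1} J.-P. Serre, \emph{Groupes d'homotopie et classes de groupes ab\'eliens}, Ann. of Math. (2) \textbf{58} (1953), 258--294.

\bibitem{Serre2} J.-P. Serre, \emph{Cohomologie modulo $2$ des complexes d'Eilenberg--MacLane}, Comment. Math. Helv. \textbf{27} (1953), 198--232.

\bibitem{Spanier} E. Spanier, \emph{Borsuk's cohomotopy groups}, Ann. of Math. (2) \textbf{50} (1949), 203--245.

\bibitem{Steenrod} N. E. Steenrod, \emph{Products of cocycles and extensions of mappings}, Ann. of Math. (2) \textbf{48} (1947), 290--320.

\bibitem{Taylor} L. R. Taylor, \emph{The principal fibration sequence and the second cohomotopy set}, Geom. Topol. Monogr. \textbf{18} (2012), 235--251.

\end{thebibliography}

\end{document}
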